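# A short energy proof of the Minnaert point-source expansion, valid for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sini proved that the acoustic wave scattered by a high-contrast bubble of size $\varepsilon$ is a damped oscillating monopole, up to an error $O(\varepsilon^{3/2})$ in a weighted $L^2$ norm, for times $t\le T/\varepsilon$. We give a short proof based on the energy inequality, the capacitary potential and Huygens' principle. The proof gives the estimate for all times, uses three time derivatives of the source instead of sixteen, and applies to Lipschitz bubbles. We also show that the exponent $3/2$ is optimal.

## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with Lipschitz boundary. Fix $y_0\in\mathbb R^3$ and put $\Omega_\varepsilon=y_0+\varepsilon(\Omega-y_0)$. Given positive constants $\rho_0,k_0,\rho_1,k_1$, let
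$$
(\rho_\varepsilon,k_\varepsilon)=(\rho_1\varepsilon^2,k_1\varepsilon^2)\ \text{ in }\Omega_\varepsilon,\qquad
(\rho_\varepsilon,k_\varepsilon)=(\rho_0,k_0)\ \text{ elsewhere}.
$$
A function of $t\in\mathbb R$ is *causal* if it vanishes for $t<0$. As in [1], time derivatives of causal functions are taken on the whole line. For a causal source $f$, let $u$ and $v$ be the causal finite-energy solutions of
$$
\frac1{k_\varepsilon}\partial_t^2u-\nabla\cdot\frac1{\rho_\varepsilon}\nabla u=f,
\qquad
\frac1{k_0}\partial_t^2v-\frac1{\rho_0}\Delta v=f .
$$

Let $L^2_\alpha$ have norm $\|(1+|x|^2)^{\alpha/2}\varphi\|_{L^2(\mathbb R^3)}$, and let $\dot H^1=\{\psi\in L^6(\mathbb R^3):\nabla\psi\in L^2\}$. The capacity of $\Omega$ is
$$
\operatorname{cap}(\Omega)=\min\Big\{\int_{\mathbb R^3}|\nabla\psi|^2:\ \psi\in\dot H^1,\ \psi\ge1\text{ a.e. in }\Omega\Big\}.
$$
This is the classical variational form of the definition $\int_{\partial\Omega}S_0^{-1}1$ used in [1], where $S_0$ is the single-layer operator. Indeed, the minimiser is the single-layer potential of $S_0^{-1}1$. Set
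$$
c_0=\sqrt{\frac{k_0}{\rho_0}},\qquad
\omega_M=\sqrt{\frac{\operatorname{cap}(\Omega)\,k_1}{|\Omega|\rho_0}},\qquad
z_M^\pm=\pm\omega_M-i\varepsilon\,\frac{\operatorname{cap}(\Omega)\,\omega_M^2}{8\pi c_0}.
$$
With $t_x=t-|x-y_0|/c_0$, define the remainder $\mathrm{Res}$ by
$$
(u-v)(x,t)=\frac{i\omega_M\rho_0|\Omega|\,\varepsilon}{8\pi k_1|x-y_0|}
\int_0^{t_x}\Big(e^{-iz_M^-(t_x-\tau)}-e^{-iz_M^+(t_x-\tau)}\Big)\partial_t^2v(y_0,\tau)\,d\tau+\mathrm{Res}(x,t).
\tag{1}
$$

### 1.2. Previous results

The frequency $\omega_M$ goes back to Minnaert [2]. Ammari, Fitzpatrick, Gontier, Lee and Zhang [3] derived it rigorously for general shapes. Li and Sini [4] proved time-harmonic expansions that are uniform in space and on compact frequency intervals. In the time domain, Mukherjee and Sini [5] obtained a point-source approximation on fixed time intervals. Mantile and Posilicano [6] treated the related model with contrast only in the bulk modulus.

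The result we reprove is the following.

**Theorem (Li–Sini [1, Theorem 1.1]).** *Let $\partial\Omega$ be $C^2$, $\alpha>3/2$ and $T>0$. For small $\varepsilon$ and $0<t\le T/\varepsilon$,*
$$
\|\mathrm{Res}(\cdot,t)\|_{L^2_{-\alpha}}\le C\varepsilon^{3/2}
\Big(\|f\|_{H_0^{16}(\mathbb R_+;L^2_\alpha)}+\|f\|_{W_1^{3,2}(\mathbb R_+;L^2_\alpha)}\Big).
$$

Here $f$ is causal, and the squares of its two norms are
$$
\sum_{j=0}^{16}\int_{\mathbb R}\|\partial_t^jf\|^2_{L^2_\alpha}\,dt
\qquad\text{and}\qquad
\sum_{j=0}^{3}\int_{\mathbb R}(1+t)^2\|\partial_t^jf\|^2_{L^2_\alpha}\,dt .
$$

The proof in [1] uses Fourier–Laplace estimates, weighted resolvent bounds, spectral properties of the Neumann–Poincaré and magnetization operators, and a regularity estimate for transmission problems. These feed a three-stage bootstrap and systems of differential equations of order up to five.

In later work [7], Li and Sini used scattering resonances and resonant projections to treat sources compactly supported in space and time. There they reach times of order $\varepsilon^{-N}$, with $N$ depending on the smoothness of the source.

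### 1.3. What is new

**Theorem 1.** *Let $\Omega$ be a bounded connected Lipschitz domain and let $\alpha>1/2$. There are $C,\varepsilon_0>0$, depending only on $\Omega,y_0,\alpha,\rho_0,k_0,\rho_1,k_1$, with the following property. If $0<\varepsilon\le\varepsilon_0$ and $f$ is causal with*
$$
\|f\|_*:=\sum_{j=0}^3\int_{\mathbb R}\|\partial_t^jf(\cdot,t)\|_{L^2_\alpha}\,dt<\infty,
$$
*then*
$$
\sup_{t\ge0}\|\mathrm{Res}(\cdot,t)\|_{L^2_{-\alpha}}\le C\varepsilon^{3/2}\|f\|_* .
$$

By the Cauchy–Schwarz inequality, $\|f\|_*\le2\|f\|_{W_1^{3,2}(\mathbb R_+;L^2_\alpha)}$. So Theorem 1 contains the Li–Sini theorem. It removes both the $H^{16}$ hypothesis and the restriction $t\le T/\varepsilon$, and it weakens the assumptions on $\partial\Omega$ and $\alpha$. I am not aware of an earlier estimate for this expansion that holds for all times.

The proof uses none of the tools of [1] listed above, and no result from [1]–[7]. Its main point is that the ordinary energy inequality is already accurate enough. It implies that the mean of $u$ over the bubble, after a small correction, solves a damped oscillator equation with a defect $O(\varepsilon^{3/2})$ uniformly in time. The Green function of that oscillator has $L^1$ norm $O(\varepsilon^{-1})$, so the amplitude is determined up to $O(\varepsilon^{1/2})$. The radiated wave carries a further factor $\varepsilon$.

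Several ingredients are borrowed. The representation of $u-v$ as a retarded potential and the Taylor expansion of the delay are used in [1, 5]. Lowering the order of the resulting differential equation is the classical treatment of radiation damping [8, §§75–76], and a version of it appears in [1]. Here it is done by a change of unknown, so that no error term has to be differentiated.

## 2. Normalisation and standard facts

Translate so that $y_0=0$; this changes the weighted norms by bounded factors. Use $c_0t$ as the time variable and multiply the equations by $\rho_0$. Write $D=\Omega_\varepsilon=\varepsilon\Omega$, call the new source $F$, and denote time derivatives by primes or by a superscript $(j)$. The equations become
$$
mu''-\operatorname{div}(a\nabla u)=F,\qquad v''-\Delta v=F,
\tag{2}
$$
where $m=a=1$ outside $D$, and
$$
m=\mu\varepsilon^{-2},\quad a=\lambda\varepsilon^{-2}\quad\text{in }D,\qquad \mu=k_0/k_1,\quad\lambda=\rho_0/\rho_1 .
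$$
Take $\varepsilon\le 1$ so small that $m,a\ge2$ in $D$ and $\overline D$ lies in the open unit ball $B$. By linearity we may assume that $F$ is real and $\|F\|_*=1$. Then $\|F^{(j)}(t)\|_{L^2}\le1$ for all $t$ and $j\le2$. **All constants, including those in $O(\cdot)$, are independent of $\varepsilon$, $t$ and $F$.**

Put
$$
\omega^2=\frac{\operatorname{cap}(\Omega)}{\mu|\Omega|},\qquad
\beta=\frac{\operatorname{cap}(D)}{4\pi}=\frac{\varepsilon\operatorname{cap}(\Omega)}{4\pi},\qquad
\gamma=\frac{\beta\omega^2}2,
$$
so that $z_M^\pm=c_0(\pm\omega-i\gamma)$. Define
$$
K(t)=\mathbf 1_{t>0}\,e^{-\gamma t}\,\frac{\sin\omega t}{\omega},\qquad V(t)=v(0,t),\qquad q_*=-K*V''.
$$
The function $K$ is the causal Green function of $L=\partial_t^2+2\gamma\partial_t+\omega^2+\gamma^2$. Since $\omega_M\rho_0|\Omega|/k_1=\operatorname{cap}(\Omega)/\omega_M$, formula (1) now reads
$$
\mathrm{Res}=u-v-\frac{\beta\,q_*(t-|x|)}{|x|}.
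\tag{3}
$$

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^3)$, and $\|\cdot\|_A$ for the norm of $L^2(A)$. We use the following textbook facts; see for example [9, 10].

**Energy inequality.** For a causal $F\in L^1(\mathbb R;L^2)$, the solution $u$ lies in $C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$, and
$$
\big(\|m^{1/2}u'(t)\|^2+\|a^{1/2}\nabla u(t)\|^2\big)^{1/2}\le\int_{\mathbb R}\|m^{-1/2}F(s)\|\,ds .
$$
Since $u^{(j)}$ is the solution with source $F^{(j)}$, this gives
$$
\|m^{1/2}u^{(j+1)}\|+\|a^{1/2}\nabla u^{(j)}\|\le C,\qquad 0\le j\le3 .
\tag{4}
$$

**Poincaré inequality and extension.** Let $\psi\in H^1(D)$ have mean $\bar\psi$. Then $\psi-\bar\psi$ has an extension $\tilde\psi\in H^1(\mathbb R^3)$, and
$$
\|\psi-\bar\psi\|_D\le C\varepsilon\|\nabla\psi\|_D,\qquad \|\nabla\tilde\psi\|\le C\|\nabla\psi\|_D .
\tag{5}
$$
Both bounds follow by scaling from the fixed connected Lipschitz domain $\Omega$.

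**Sobolev inequalities.** Hölder's inequality gives $\|\psi\|_D\le C\varepsilon\|\psi\|_{L^6(D)}$. Combining this with the Sobolev and Morrey embeddings, we have
$$
\|\psi\|_D\le C\varepsilon\|\nabla\psi\|\qquad(\psi\in\dot H^1),
\tag{6}
$$
$$
\|\nabla\psi\|_D\le C\varepsilon\|\psi\|_{H^2(B)},\qquad
\sup_D|\psi-\psi(0)|\le C\varepsilon^{1/2}\|\psi\|_{H^2(B)}\qquad(\psi\in H^2(B)).
\tag{7}
$$

**Newtonian potential.** Let $\sigma=g+\operatorname{div}G$, where $g,G\in L^2$ vanish outside $D$. Then $N\sigma=(4\pi|x|)^{-1}*\sigma$ lies in $\dot H^1$, and
$$
(\nabla N\sigma,\nabla\psi)=(g,\psi)-(G,\nabla\psi)\qquad(\psi\in\dot H^1).
\tag{8}
$$

**Free waves.** The propagator $S(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ satisfies $\|\nabla S(t)\varphi\|^2+\|S'(t)\varphi\|^2=\|\varphi\|^2$. For $t>0$ its kernel is the retarded fundamental solution $E(x,t)=\delta(t-|x|)/(4\pi|x|)$.

## 3. Three lemmas

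The first lemma is a form of local energy decay for the free wave equation.

**Lemma 2.** *Let $\Phi\in W^{1,1}((0,\infty);L^2_\alpha)$, where $\Phi(0)$ need not vanish, and let $Z(t)=\int_0^tS(t-s)\Phi(s)\,ds$. Then*
$$
\int_0^\infty\|Z(t)\|_{H^2(B)}\,dt\le C\|\Phi\|_{W^{1,1}((0,\infty);L^2_\alpha)} .
$$

*Proof.* By Huygens' principle, the restrictions of $S(t)\varphi$ and $S'(t)\varphi$ to the ball $2B$ depend only on the values of $\varphi$ in the shell $A_t=\{x:\big||x|-t\big|<2\}$. Apply energy conservation and Sobolev's inequality to $S(t)(\mathbf 1_{A_t}\varphi)$. This gives
$$
\|S(t)\varphi\|_{2B}+\|S'(t)\varphi\|_{2B}\le C\|\varphi\|_{A_t}.
$$
Since $\alpha>1/2$, Cauchy–Schwarz and Fubini give
$$
\int_0^\infty\|\varphi\|_{A_t}\,dt\le C\Big(\int_0^\infty(1+t)^{2\alpha}\|\varphi\|_{A_t}^2\,dt\Big)^{1/2}\le C\|\varphi\|_{L^2_\alpha}.
$$
Now $Z''(t)=S'(t)\Phi(0)+\int_0^tS'(t-s)\Phi'(s)\,ds$. Hence $Z$, $Z''$ and $\Delta Z=Z''-\Phi$ are all bounded in $L^1((0,\infty);L^2(2B))$ by $C\|\Phi\|_{W^{1,1}}$. The interior estimate $\|Z\|_{H^2(B)}\le C(\|Z\|_{2B}+\|\Delta Z\|_{2B})$ completes the proof. ∎

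The second lemma will show that $u$ is nearly constant in the bubble.

**Lemma 3.** *Let $U\in H^1(\mathbb R^3)$ and $G=b\,\mathbf 1_D\nabla U$, where $b\ge0$ is a constant. If $-\Delta U=H+\operatorname{div}G$ with $H\in L^2$, then*
$$
\|G\|\le C\varepsilon\|H\|,
$$
*with $C$ independent of $b$.*

*Proof.* Let $Y=N\operatorname{div}G$. Taking $\psi=b\tilde U$ in (8) and using (5), we get $\|G\|^2\le C\|\nabla Y\|\|G\|$. Thus $\|G\|\le C\|\nabla Y\|$.

The function $h=U-Y\in\dot H^1$ solves $-\Delta h=H$. By Plancherel's theorem $\|\nabla^2h\|=\|H\|$, so (6) gives $\|\nabla h\|_D\le C\varepsilon\|H\|$. Now take $\psi=Y$ in (8). Since $(G,\nabla U)\ge0$,
$$
\|\nabla Y\|^2=-(G,\nabla U)+(G,\nabla h)\le C\varepsilon\|G\|\|H\| .
$$
Together with $\|G\|\le C\|\nabla Y\|$, this proves the lemma. ∎

The third lemma describes averaging against the equilibrium measure of $D$. Let $\phi$ be the minimiser defining $\operatorname{cap}(D)=4\pi\beta$, and put
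$$
\ell(\psi)=\frac{(\nabla\phi,\nabla\psi)}{4\pi\beta},\qquad\psi\in\dot H^1 .
$$

**Lemma 4.** *The functional $\ell$ has the following properties.*

1. *For every constant $c$, $\ |\ell(\psi)-c|\le\|\psi-c\|_{L^\infty(D)}$.*
2. *$|\ell(\psi)-\bar\psi|\le C\varepsilon^{-1/2}\|\nabla\psi\|_D$.*
3. *For $\sigma=g+\operatorname{div}G$ as in (8), $\ \ell(N\sigma)=(4\pi\beta)^{-1}\int_Dg$.*

*Proof.* Replacing $\phi$ by $\min(\phi,1)$ does not increase the Dirichlet integral, so $\phi=1$ in $D$. If $\psi\ge0$ in $D$, then $\phi+s\psi$ is admissible for every $s>0$, and therefore $\ell(\psi)\ge0$. In particular, $\ell(\psi)$ depends only on $\psi|_D$. Also $\ell(\phi)=1$.

For part 1, apply this positivity to $M\phi\pm(\psi-c\phi)$, where $M=\|\psi-c\|_{L^\infty(D)}$. For part 2, note that
$$
|\ell(\psi)-\bar\psi|=|\ell(\tilde\psi)|\le(4\pi\beta)^{-1/2}\|\nabla\tilde\psi\|,
$$
and use (5). Part 3 is (8) with $\psi=\phi$. ∎

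## 4. Proof of Theorem 1

Set
$$
g=-(m-1)u'',\qquad G=(a-1)\nabla u,\qquad\sigma=g+\operatorname{div}G .
$$
The functions $g$ and $G$ are causal, vanish outside $D$, and belong to $C^2(\mathbb R;L^2)$. By (2),
$$
u''-\Delta u=F+\sigma,\qquad\text{and hence}\qquad u-v=E*\sigma .
\tag{9}
$$
Let $p(t)$ be the mean of $u(t)$ over $D$, and define the monopole amplitude
$$
q=\frac1{4\pi\beta}\int_Dg=-\frac{1-\varepsilon^2/\mu}{\omega^2}\,p'' .
\tag{10}
$$
Steps 1–3 show that $q=q_*+O(\varepsilon^{1/2})$. Step 4 shows that $\sigma$ may be replaced by its monopole $4\pi\beta q\,\delta_0$.

### Step 1. A priori bounds

By (4), and by (6) when $j=0$, we have $\|u^{(j)}\|_D\le C\varepsilon$ for $0\le j\le4$. Since $|D|=\varepsilon^3|\Omega|$, it follows that
$$
|p^{(j)}|\le C\varepsilon^{-1/2}\quad(0\le j\le4),\qquad |q^{(j)}|\le C\varepsilon^{-1/2}\quad(0\le j\le2).
\tag{11}
$$
For $j\le2$, apply Lemma 3 to $U=u^{(j)}$, with $H=F^{(j)}-u^{(j+2)}+g^{(j)}$. Using (4), we get
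$$
\|G^{(j)}\|\le C\varepsilon\big(1+\|g^{(j)}\|\big),\qquad0\le j\le2 .
\tag{12}
$$
From (4), (12) and the definition of $G$, in that order,
$$
\|g^{(j)}\|\le C\varepsilon^{-1},\qquad\|G^{(j)}\|\le C\quad(0\le j\le2),\qquad\|\nabla u\|_D\le C\varepsilon^2 .
\tag{13}
$$

For the free wave, Lemma 2 gives $\int\|v^{(j)}\|_{H^2(B)}\,dt\le C$ for $j\le2$. Hence also $\sup_t\|v\|_{H^2(B)}\le C$. Put $\eta=\ell(v)-V$. By the embedding $H^2(B)\subset C(\overline B)$, (7) and Lemma 4(1),
$$
\|V\|_{W^{2,1}(\mathbb R)}\le C,\qquad\|\eta\|_{L^1(\mathbb R)}+\|\eta\|_{L^\infty(\mathbb R)}\le C\varepsilon^{1/2}.
\tag{14}
$$

### Step 2. A scalar equation

Let
$$
\Theta(x,t)=\frac1{4\pi}\Big(1-\frac t{|x|}\Big)\mathbf 1_{0<t<|x|}.
$$
Differentiating twice in $t$ gives the following identity, which is Taylor's formula for the delay:
$$
E=\frac{\delta(t)}{4\pi|x|}-\frac{\delta'(t)}{4\pi}+\partial_t^2\Theta .
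$$
Convolve it with $\sigma$, which is causal and compactly supported in $x$. Since $\langle\sigma,1\rangle=4\pi\beta q$, we obtain
$$
u-v=N\sigma-\beta q'+r,
\tag{15}
$$
where
$$
r(x,t)=\int_0^\infty\!\!\int_D\Big[\Theta(x-y,s)\,g''(y,t-s)+\nabla\Theta(x-y,s)\cdot G''(y,t-s)\Big]dy\,ds .
$$
No surface term appears in $\nabla\Theta$, because $\Theta$ is continuous across the cone $t=|x|$. We have $|\Theta|\le1$ and $|\nabla\Theta|\le1/|x|$.

Let $d=\operatorname{diam}D\le C\varepsilon$. For $x\in D$, only $s\le d$ contributes to $r$, and $\int_D|x-y|^{-2}dy\le4\pi d$. By Cauchy–Schwarz and (13),
$$
|r(x,t)|\le C\varepsilon\Big(\varepsilon^{3/2}\sup_s\|g''(s)\|+\varepsilon^{1/2}\sup_s\|G''(s)\|\Big)\le C\varepsilon^{3/2}\qquad(x\in D).
$$
The other terms of (15) are continuous in $t$ with values in $L^2(D)$. Hence, for every $t$,
$$
\|u-v-N\sigma+\beta q'\|_{L^\infty(D)}\le C\varepsilon^{3/2}.
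$$

Lemma 4(1) now gives $\ell(u-v-N\sigma)=-\beta q'+O(\varepsilon^{3/2})$. By Lemma 4(2) and (13), $\ell(u)=p+O(\varepsilon^{3/2})$. By Lemma 4(3), $\ell(N\sigma)=q$. Therefore
$$
p-q+\beta q'=V+\eta+O(\varepsilon^{3/2}).
\tag{16}
$$

### Step 3. The damped oscillator

Put $P=p-\beta p'$. By (10) and (11),
$$
-q+\beta q'=\omega^{-2}P''+O(\varepsilon^{3/2}),\qquad
p=P+\beta P'+\beta^2p''=P+\beta P'+O(\varepsilon^{3/2}).
$$
Insert these in (16) and multiply by $\omega^2$. Since $\beta\omega^2=2\gamma$ and $\gamma^2P=O(\varepsilon^{3/2})$, we get $LP=\omega^2(V+\eta)+O(\varepsilon^{3/2})$. Equivalently,
$$
L(P-V)=-V''+\big[\omega^2\eta-2\gamma V'-\gamma^2V\big]+O(\varepsilon^{3/2}).
$$
All terms are causal, so we may invert $L$ by convolving with $K$.

By (14), the bracket has $L^1$ norm $O(\varepsilon^{1/2})$, and $\|K\|_{L^\infty}\le1/\omega$. The last term has $L^\infty$ norm $O(\varepsilon^{3/2})$, and $\|K\|_{L^1}\le1/(\omega\gamma)\le C/\varepsilon$. Hence
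$$
P-V=q_*+O(\varepsilon^{1/2}).
$$
On the other hand, (16) gives $q=P-V+\beta p'+\beta q'-\eta+O(\varepsilon^{3/2})$. Using (11) and (14), we conclude that
$$
\sup_t|q(t)-q_*(t)|\le C\varepsilon^{1/2}.
\tag{17}
$$

### Step 4. Replacing the source by its monopole

We first use (17) to improve (13). The functions $K$ and $K'$ are uniformly bounded, so (14) gives $|q_*|+|q_*'|\le C$. Thus $|q|\le C$. Taylor's formula with step $h=\varepsilon^{1/2}$, together with (17) and (11), gives
$$
|q'(t)|\le\frac{|q(t+h)-q(t)|}h+h\sup|q''|\le C .
$$
By (10), $p''$ and $p'''$ are therefore bounded. For $j=0,1$, (5) and (4) yield
$$
\|u^{(j+2)}\|_D\le|D|^{1/2}|p^{(j+2)}|+C\varepsilon\|\nabla u^{(j+2)}\|_D\le C\varepsilon^{3/2}.
$$
The definition of $g$ and (12) then give
$$
\|g^{(j)}\|\le C\varepsilon^{-1/2},\qquad\|G^{(j)}\|\le C\varepsilon^{1/2}\qquad(j=0,1).
$$
Let $\sigma_0=\sigma-4\pi\beta q\,\delta_0$. For smooth $\psi$ and $j=0,1$, these bounds and (7) imply
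$$
|\langle\sigma_0^{(j)},\psi\rangle|
=\Big|\int_D\Big[g^{(j)}\big(\psi-\psi(0)\big)-G^{(j)}\cdot\nabla\psi\Big]\Big|
\le C\varepsilon^{3/2}\|\psi\|_{H^2(B)} .
\tag{18}
$$

By (9), the wave radiated by $\sigma_0$ is
$$
w=E*\sigma_0=u-v-\frac{\beta\,q(t-|x|)}{|x|}.
$$
We estimate it by duality. Given $\varphi\in C_c^\infty(\mathbb R^3)$, let $Z$ be the function of Lemma 2 for $\Phi(t)=e^{-t}\varphi$, that is,
$$
Z(t)=\int_0^te^{-(t-s)}S(s)\varphi\,ds .
$$
Then $Z$ is smooth, $Z(0)=0$, and $Z(s)+Z'(s)=S(s)\varphi$. Since $\sigma_0(0)=0$, one integration by parts gives
$$
(w(t),\varphi)=\int_0^t\langle\sigma_0(t-s),S(s)\varphi\rangle\,ds
=\int_0^t\langle(\sigma_0+\sigma_0')(t-s),Z(s)\rangle\,ds .
$$
By (18) and Lemma 2, the right side is at most $C\varepsilon^{3/2}\|\varphi\|_{L^2_\alpha}$ in absolute value. Hence
$$
\|w(t)\|_{L^2_{-\alpha}}\le C\varepsilon^{3/2}.
$$

Finally, by (3),
$$
\mathrm{Res}=w+\frac{\beta\,(q-q_*)(t-|x|)}{|x|}.
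$$
By (17), the last term is bounded by $C\varepsilon^{3/2}/|x|$. The function $1/|x|$ belongs to $L^2_{-\alpha}$ because $\alpha>1/2$. This proves Theorem 1. ∎

## 5. The exponent is optimal

**Proposition 5.** *Let $f$ be a fixed source as in Theorem 1 with $v(y_0,\cdot)\not\equiv0$. Then there is a time $t>0$ such that*
$$
\liminf_{\varepsilon\to0}\ \varepsilon^{-3/2}\|\mathrm{Res}(\cdot,t)\|_{L^2_{-\alpha}}>0 .
$$

*Proof.* We use the normalisation of Section 2. By (5), (13) and (7),
$$
\|u-p\|_D+\|v-V\|_D\le C\varepsilon^2 .
$$
Also $\beta|q_*(t-|x|)-q_*(t)|/|x|\le C\varepsilon$, because $q_*'$ is bounded. Thus (3) gives
$$
\Big\|\mathrm{Res}(\cdot,t)-\big(p(t)-V(t)\big)+\frac{\beta q_*(t)}{|x|}\Big\|_D\le C\varepsilon^2 .
$$
By scaling, the distance in $L^2(D)$ from $\beta/|x|$ to the constant functions equals $c\,\varepsilon^{3/2}$, with $c>0$ independent of $\varepsilon$. Therefore
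$$
\|\mathrm{Res}(\cdot,t)\|_D\ge c\,\varepsilon^{3/2}|q_*(t)|-C\varepsilon^2 .
$$
As $\varepsilon\to0$, $q_*$ converges pointwise to the causal solution $q_0$ of $q_0''+\omega^2q_0=-V''$. Since $V$ is causal and nonzero, $V''\not\equiv0$, so $q_0(t)\ne0$ for some $t>0$. The weight of $L^2_{-\alpha}$ is bounded below on $B\supset D$, and the claim follows. ∎

## References

[1] L. Li and M. Sini, *Uniform space and time behavior for acoustic resonators*, arXiv:2410.09630.

[2] M. Minnaert, *On musical air-bubbles and the sounds of running water*, Philos. Mag. 16 (1933), 235–248.

[3] H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee and H. Zhang, *Minnaert resonances for acoustic waves in bubbly media*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 35 (2018), 1975–1998.

[4] L. Li and M. Sini, *Uniform resolvent estimates for subwavelength resonators: the Minnaert bubble case*, arXiv:2406.02192.

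[5] A. Mukherjee and M. Sini, *Acoustic cavitation using resonating microbubbles: analysis in the time-domain*, SIAM J. Math. Anal. 55 (2023), 5575–5616.

[6] A. Mantile and A. Posilicano, *The point scatterer approximation for wave dynamics*, Partial Differ. Equ. Appl. 5 (2024); arXiv:2401.17195.

[7] L. Li and M. Sini, *High contrast transmission and Fabry–Pérot-type resonances*, arXiv:2510.19096.

[8] L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, 4th ed., Pergamon Press, 1975.

[9] L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.

[10] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
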